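\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathtools,enumerate}
\usepackage[colorlinks]{hyperref}
\numberwithin{equation}{section}

\newcommand{\bF}{\mathbb{F}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\sC}{\mathsf{C}}
\newcommand{\gM}{\mathbf{M}}
\newcommand{\gP}{\mathbf{P}}
\newcommand{\gR}{\mathbf{R}}
\newcommand{\gS}{\mathbf{S}}
\newcommand{\fS}{\mathfrak{S}}
\newcommand{\cov}{\mathrm{cov}}
\newcommand{\dec}{\mathrm{dec}}
\newcommand{\lra}{\longrightarrow}

\theoremstyle{plain}
\newtheorem{MainThm}{Theorem}
\renewcommand{\theMainThm}{\Alph{MainThm}}
\newtheorem{MainCor}[MainThm]{Corollary}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
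\newtheorem{definition}[theorem]{Definition}

\title{Hasse diagrams and general linear groups of finite fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the homological stability theorems of Galatius, Kupers, and Randal-Williams for general linear groups over finite fields, including $\bF_2$. The stability ranges are obtained by counting edges in graphs. The argument uses no buildings, Steinberg modules, or $E_k$-cells.
\end{abstract}

\maketitle

\section{Introduction}

Let $\bF_q$ be the field with $q=p^r$ elements. Quillen \cite{Quillen} calculated the homology of $\GL_n(\bF_q)$ with coefficients in $\bF_\ell$ for every prime $\ell\neq p$. For $\ell=p$ he showed that every class of positive degree is eventually killed by the stabilisation maps
\[\GL_{n-1}(\bF_q)\lra \GL_n(\bF_q),\qquad g\longmapsto g\oplus 1.\]
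The unstable homology at $p$ is still largely unknown, and one would like to know where it begins. Maazen \cite{Maazen} obtained a stability range of slope $1/2$, and in unpublished work Quillen obtained one of slope $1$ for $q\neq 2$; see \cite{SW}.

\subsection{Homological stability}
Galatius, Kupers, and Randal-Williams improved both ranges \cite[Theorems A and B, Corollary C]{GKRW}. The purpose of this paper is to give a simpler proof of their results, which are as follows. In these statements $n\geq 1$.

\begin{MainThm}\label{thm:A}
Let $q=p^r\neq 2$. Whenever $d<n+r(p-1)-2$ we have
\[H_d(\GL_n(\bF_q),\GL_{n-1}(\bF_q);\bF_p)=0.\]
\end{MainThm}

\begin{MainThm}\label{thm:B}
Whenever $3d<2(n-1)$ we have
\[H_d(\GL_n(\bF_2),\GL_{n-1}(\bF_2);\bF_2)=0.\]
\end{MainThm}

The accompanying vanishing theorem will be proved along the way, without appeal to Quillen's calculation of the stable homology.

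\begin{MainCor}\label{cor:C}
The group $\widetilde H_d(\GL_n(\bF_q);\bF_p)$ is zero if $q\neq 2$ and $d<n+r(p-1)-2$, and also if $q=2$ and $3d<2n-3$.
\end{MainCor}

The proof in \cite{GKRW} rests on the theory of cellular $E_k$-algebras \cite{Ek} and on Charney's theorem that the split building is spherical \cite{Charney}. For Theorem~\ref{thm:A} it goes on to estimate homology with coefficients in ordinary, relative, and split Steinberg modules. For Theorem~\ref{thm:B} it calculates differentials in the spectral sequence of an $E_\infty$-cell attachment. Sprehn and Wahl \cite{SW} gave a second proof of Theorem~\ref{thm:A}, by combining Quillen's argument on Tits buildings and relative Tits buildings with the estimate \cite[Lemma 5.2]{GKRW} for relative Steinberg modules. Their method does not apply to $\bF_2$. More recently the slope $2/3$ has been studied by means of stability Hopf algebras \cite{RW,Wang}, a theory which again takes the connectivity of the split building as input.

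\subsection{Counting edges}
Every mod $p$ homology class of $\GL_n(\bF_q)$ comes from the group $U_n$ of upper unitriangular matrices. We shall factor this inclusion through a category,
\[U_n\lra \sC_n\lra \GL_n(\bF_q),\]
whose objects are essentially the partial orders on $n$ points. Classes of positive degree coming from $U_n$ are killed by stabilisation already in $\sC_n$, so it remains to show that stabilisation is injective on them in a range.

This is tractable because the contribution of one partial order to the homology of $\sC_n$ is governed by a join of finite sets, one for each edge of its Hasse diagram. After isolated points have been set aside, the two theorems come down to two remarks about a graph with $n$ vertices.
\begin{enumerate}[(i)]
\item If all vertices have valence at least $2$, and two have valence at least $r(p-1)$, then there are at least $n+r(p-1)-2$ edges.
\item If all components have at least three vertices, then there are at least $2n/3$ edges.
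\end{enumerate}
For $q\neq 2$ the hypothesis of (i) is forced by the action of the diagonal torus. For $q=2$ components with two vertices cancel, because $\fS_2\to\GL_2(\bF_2)$ is a mod $2$ homology isomorphism.

Theorem~\ref{thm:A} needs nothing further beyond standard homological algebra. For Theorem~\ref{thm:B} we also quote the homology of symmetric groups and the Cartan formula.

\subsection{Sources of the method}
Assembling the unipotent groups of all partial orders into one space is Volodin's idea \cite{Volodin}, and Proposition~\ref{prop:torsion} is a version of Suslin's theorem that this space is stably acyclic \cite{Suslin}. A filtration by partial orders also appears in Rognes's work on the rank filtration \cite{Rognes}. The use of torus weights on root subgroups, including Lemma~\ref{lem:digits}, is due to Quillen \cite[\S 11]{Quillen}, and was developed by Friedlander--Parshall \cite{FP} and Sprehn \cite{Sprehn}. The relation in Lemma~\ref{lem:cube} is derived in the same way as in \cite[\S 6.3]{GKRW}. No result of \cite{GKRW} or \cite{Ek} is assumed.

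\section{Recollections on equivariant homology and products}\label{sec:recollections}

Chains and homology have coefficients in $\bF_p$, and the chains $C_*(-)$ of a group, poset, or category are the normalised chains of its nerve.

Let a group $\Gamma$ act on a poset $\cX$, preserving a downward closed subposet $\cY$. Then $C_*(\cX,\cY)$ has as basis the simplices $x_0<\dots<x_s$ whose \emph{top element} $x_s$ is not in $\cY$. We write $H^\Gamma_*(\cX,\cY)$ for the hyperhomology of $\Gamma$ with coefficients in this complex, that is, the relative homology of the Borel constructions. The Borel construction of $\cX$ is naturally modelled by the \emph{transporter category}, whose objects are the elements of $\cX$ and whose morphisms $x\to y$ are the $g\in\Gamma$ with $gx\leq y$ \cite[Theorem 1.2]{Thomason}. We use Shapiro's lemma, the K\"unneth theorem, and the following consequence of the Hochschild--Serre spectral sequence.

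\begin{lemma}\label{lem:normal}
If $\Gamma'$ is normal in $\Gamma$ and $H_d^{\Gamma'}(\cX,\cY)=0$ for all $d<a$, then $H_d^\Gamma(\cX,\cY)=0$ for all $d<a$.
\end{lemma}

Let $\coprod_{n\geq0}\sC_n$ be a permutative (that is, strict symmetric monoidal) category, graded by a \emph{rank} $n$. The shuffle product makes $\bigoplus_n C_*(\sC_n)$ into a differential graded algebra with graded commutative homology. The classifying space is an $E_\infty$-space \cite{May}, so for $p=2$ the homology has Dyer--Lashof operations $Q^s$ \cite[Theorem I.1.1]{CLM}. These are linear, and for $x$ of degree $d$ they satisfy
\begin{equation}\label{eq:cartan}
Q^sx=0\ \text{ for } s<d,\qquad Q^dx=x^2,\qquad Q^s(xy)=\sum_{a+b=s}Q^ax\cdot Q^by.
\end{equation}
If $x$ is the class of an object, then $Q^1x$ is the class of the symmetry of $x\oplus x$. These operations are used once, in Lemma~\ref{lem:cube}.

Finally we recall Nakaoka's calculation \cite{Nakaoka}; see also \cite[Theorem I.4.1]{CLM}.

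\begin{theorem}[Nakaoka]\label{thm:nakaoka}
The ring $\bigoplus_n H_*(\fS_n;\bF_2)$ is polynomial. It has one generator of rank $1$ and degree $0$, and one generator of rank $2$ in each positive degree. Every other generator has rank $2^k$ and degree at least $2^k-1$, for some $k\geq 2$.
\end{theorem}

\subsection{Notation}
\begin{itemize}
\item We put $c=r(p-1)$, $[n]=\{1,\dots,n\}$, and $G_n=\GL_n(\bF_q)$. Note that $c\geq 2$ unless $q=2$.
\item $N_n$ and $U_n$ are the groups of monomial and of upper unitriangular matrices. The $E_{ij}$ are the matrix units, and $D_n$ is the algebra of diagonal matrices.
\item For a complex $M=\bigoplus_n M(n)$ graded by rank, $H_{n,d}(M)=H_d(M(n))$.
\end{itemize}

\section{A category of partial orders}

\subsection{Construction of $\gP$}
A preorder on $[n]$ is a reflexive and transitive subset $\pi\subset[n]\times[n]$. Its \emph{incidence algebra} $A_\pi$ is the $\bF_q$-span of the $E_{ij}$ with $(i,j)\in\pi$. Its \emph{components} are the classes of the equivalence relation it generates, and a component with one element is an \emph{isolated point}.

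\begin{definition}
For $q\neq 2$, a preorder is \emph{admissible} if it is a partial order. For $q=2$, it is admissible if it is a partial order on each component having at least three elements.

Let $\cP_n$ be the set of algebras $gA_\pi g^{-1}$ with $g\in G_n$ and $\pi$ admissible, ordered by inclusion. The group $G_n$ acts on it by conjugation. We write $\cP(V)$ for the corresponding poset of subalgebras of $\mathrm{End}(V)$, for a vector space $V$.
\end{definition}

The matrices commuting with $A_\pi$ are the diagonal matrices which are constant on the components of $\pi$. Thus any $A\in\cP(V)$ canonically decomposes $V$ into \emph{blocks}, the images of the primitive idempotents of its commutant, and the blocks of $A_\pi$ are spanned by the components of $\pi$. If $A$ preserves each summand of a decomposition $V=V_1\oplus\dots\oplus V_m$, then it commutes with the projections, so each $V_i$ is a sum of blocks. Hence
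\begin{equation}\label{eq:product}
\{A\in\cP(V)\mid A\text{ preserves each }V_i\}=\cP(V_1)\times\dots\times\cP(V_m).
\end{equation}
This subposet is downward closed. In particular, passing to a smaller algebra refines the decomposition into blocks.

\begin{definition}
The category $\sC_n$ has as objects the admissible preorders on $[n]$, and as morphisms $\pi\to\rho$ the $g\in G_n$ such that $gA_\pi g^{-1}\subset A_\rho$.
\end{definition}

This is a full subcategory of the transporter category of $\cP_n$ which meets every isomorphism class, so $H_*(\sC_n)=H_*^{G_n}(\cP_n)$. The same holds for invariant subposets and the corresponding full subcategories.

The discrete order has algebra $D_n$ and automorphism group $N_n$, so there are functors $N_n\to\sC_n\to G_n$. Disjoint union of preorders and block sum of matrices make $\coprod_n\sC_n$ permutative, with symmetry given by block permutation matrices. Taking chains gives maps of differential graded algebras
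\[\gS\coloneqq\bigoplus_{n\geq0} C_*(N_n)\ \lra\ \gP\coloneqq\bigoplus_{n\geq0} C_*(\sC_n)\ \overset{f}\lra\ \gR\coloneqq\bigoplus_{n\geq0} C_*(G_n).\]
Let $\sigma\in C_0(N_1)$ be the vertex. For a right $\gS$-module $M$, write $M/\sigma$ for the mapping cone of right multiplication by $\sigma$. There are exact sequences
\begin{equation}\label{eq:les}
H_{n,d+1}(M/\sigma)\lra H_{n-1,d}(M)\overset{\sigma}\lra H_{n,d}(M)\lra H_{n,d}(M/\sigma),
\end{equation}
and $H_{n,d}(\gR/\sigma)=H_d(G_n,G_{n-1})$ for $n\geq 1$.

\subsection{Stabilising unitriangular classes}
The group $U_n$ consists of automorphisms of the usual total order on $[n]$, which gives a map
\[\iota_n\colon H_d(U_n)\lra H_{n,d}(\gP).\]
As $U_n$ is a Sylow $p$-subgroup of $G_n$,
\begin{equation}\label{eq:sylow}
f_*\iota_n\colon H_d(U_n)\lra H_d(G_n)\quad\text{is surjective.}
\end{equation}
An increasing injection $[n]\to[m]$ induces a homomorphism $\alpha\colon U_n\to U_m$, and
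\begin{equation}\label{eq:insert}
\iota_m(\alpha_*x)=\iota_n(x)\,\sigma^{m-n}.
\end{equation}
Indeed, any permutation of $[m]$ extending the injection is a natural transformation between the two functors $U_n\to\sC_m$ in question.

\begin{proposition}\label{prop:torsion}
If $d>0$ and $x\in H_d(U_n)$, then $\iota_n(x)\,\sigma^d=0$.
\end{proposition}

\begin{proof}
We use induction on $n$. For $n\leq 1$ the group $U_n$ is trivial. For $n\geq2$ let $\Gamma\subset U_{n+d}$ be the group of matrices
\[\begin{bmatrix}\mathrm{id}_{d+1}&b\\0&u\end{bmatrix},\qquad u\in U_{n-1}.\]
It is an extension of $U_{n-1}$ by $W^{d+1}$, where $W=\bF_q^{n-1}$. Replacing the $i$th row of $b$ by zero defines commuting idempotent endomorphisms $\varepsilon_1,\dots,\varepsilon_{d+1}$ of $\Gamma$. By the K\"unneth theorem, the operator $\theta=\prod_i(1-\varepsilon_{i*})$ is zero on $H_t(W^{d+1})$ for $t\leq d$, as some tensor factor must have degree $0$. By the Hochschild--Serre spectral sequence $\theta$ is nilpotent on $H_d(\Gamma)$. It is also idempotent, so it is zero.

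For $I\subset[d+1]$, let $\alpha_I\colon U_n\to\Gamma$ be the homomorphism sending $\left[\begin{smallmatrix}1&w\\0&u\end{smallmatrix}\right]$ to the matrix above in which the $i$th row of $b$ is $w$ for $i\in I$ and is zero otherwise. Expanding $\theta\circ(\alpha_{[d+1]})_*=0$ gives
\[\sum_{I\subset[d+1]}(-1)^{|I|}(\alpha_I)_*x=0\quad\text{in }H_d(U_{n+d}).\]
If $1\notin I$ and $i\in I$, then conjugation by $1+E_{1i}\in U_{n+d}$ takes $\alpha_I$ to $\alpha_{I\cup\{1\}}$. These terms cancel in pairs, leaving $(\alpha_{\{1\}})_*x=(\alpha_\varnothing)_*x$.

Now $\alpha_{\{1\}}$ is induced by an increasing injection, while $\alpha_\varnothing$ is the projection $\mathrm{pr}\colon U_n\to U_{n-1}$ followed by a map induced by an increasing injection. So \eqref{eq:insert} gives $\iota_n(x)\sigma^d=\iota_{n-1}(\mathrm{pr}_*x)\sigma^{d+1}$, which vanishes by induction.
\end{proof}

\section{Filtering $\gP$}

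\subsection{Isolated points}
Let $F_j\cP_n\subset\cP_n$ be the downward closed subposet of algebras having at least $n-j$ blocks of dimension one. The corresponding full subcategories of the $\sC_n$ give a filtration by $\gS$-bimodules
\[0=F_{-1}\gP\subset\gS=F_0\gP\subset F_1\gP\subset\dots\subset\gP,\]
which is finite in each rank. Let $K_j$ be the rank $j$ part of $F_j\gP/F_{j-1}\gP$, so that
\[H_d(K_j)=H_d^{G_j}(\cP_j,F_{j-1}\cP_j).\]
It accounts for the preorders on $[j]$ without isolated points. We have $K_0=\bF_p$ and $K_1=0$.

\begin{lemma}\label{lem:free}
Multiplication $K_j\otimes\gS\to F_j\gP/F_{j-1}\gP$ is a quasi-isomorphism of right $\gS$-modules.
\end{lemma}

\begin{proof}
Both sides vanish in ranks $n<j$, so let $n\geq j$. The top element of a simplex of $F_j\cP_n$ not in $F_{j-1}\cP_n$ has exactly $n-j$ blocks of dimension one. Let $V$ be the sum of its other blocks. The group $G_n$ acts transitively on the decompositions of $\bF_q^n$ into a subspace $V$ of dimension $j$ and an unordered set of $n-j$ lines, with stabiliser $G_j\times N_{n-j}$. By \eqref{eq:product}, the simplices giving rise to a fixed decomposition are those of $\cP(V)$ whose top element has no block of dimension one. Thus
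\[C_*(F_j\cP_n,F_{j-1}\cP_n)=\mathrm{Ind}_{G_j\times N_{n-j}}^{G_n}C_*(\cP_j,F_{j-1}\cP_j),\]
where $N_{n-j}$ acts trivially. Now apply Shapiro's lemma and the K\"unneth theorem.
\end{proof}

\subsection{Hasse diagrams}
In this subsection $\pi$ is a partial order on $[n]$. Taking the diagonal is then a ring homomorphism $A_\pi\to D_n$ with nilpotent kernel $J$. The group of units of $A_\pi$ is $B_\pi=U_\pi\rtimes T$, where $U_\pi=1+J$ and $T=D_n^\times$.

\begin{lemma}\label{lem:normalform}
If $g\in G_n$ and $gD_ng^{-1}\subset A_\pi$, then $g=um$ for unique $u\in U_\pi$ and $m\in N_n$.
\end{lemma}

\begin{proof}
The diagonals of the matrices $gE_{ii}g^{-1}$ are $n$ orthogonal idempotents of $D_n$, which are non-zero as $J$ is nilpotent. We may therefore number these matrices $y_1,\dots,y_n$ so that $y_i$ has diagonal $E_{ii}$. Then $u=\sum_i y_iE_{ii}$ lies in $U_\pi$ and satisfies $y_iu=uE_{ii}$. So conjugation by $u^{-1}g$ permutes the $E_{ii}$, and $u^{-1}g$ is monomial. Uniqueness holds because $U_\pi\cap N_n=1$.
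\end{proof}

Let $\cov(\pi)$ be the set of edges of the Hasse diagram: the pairs $(i,k)\in\pi$ with $i\neq k$ and no element strictly between $i$ and $k$. Let $\kappa(\pi)$ be their number. For $e=(i,k)\in\cov(\pi)$ there is a ring homomorphism
\[\phi_e\colon A_\pi\lra\Delta,\qquad a\longmapsto\begin{bmatrix}a_{ii}&a_{ik}\\0&a_{kk}\end{bmatrix},\]
onto the algebra $\Delta$ of upper triangular $(2\times2)$-matrices. Let $X$ be the set of $\Delta^\times$-conjugates of $D_2$. The group $U_2\cong\bF_q$ acts freely and transitively on $X$. Write $I_e$ for the kernel of the augmentation $\bF_p[X]\to\bF_p$, with $B_\pi$ acting through $\phi_e$, and put
\[I_\pi\coloneqq\bigotimes_{e\in\cov(\pi)}I_e.\]
The following is the only connectivity statement we need. In it $\cP_{\leq A}$ and $\cP_{<A}$ denote the subposets of $\cP_n$ of algebras contained, respectively properly contained, in $A$.

\begin{lemma}\label{lem:join}
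The homology of the pair $(\cP_{\leq A_\pi},\cP_{<A_\pi})$ is the $B_\pi$-module $I_\pi$, concentrated in degree $\kappa(\pi)$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:normalform}, any $A\in\cP_{\leq A_\pi}$ has the form $uA_\rho u^{-1}$ with $u\in U_\pi$ and $\rho\subset\pi$. Then $\phi_e(A)$ is $\Delta$ if $e\in\rho$, and is an element of $X$ otherwise. This gives an equivariant map of posets
\[\Phi\colon\cP_{\leq A_\pi}\lra\prod_{e\in\cov(\pi)}(X\cup\{\Delta\}),\qquad A\longmapsto(\phi_e(A))_e.\]
As $\cov(\pi)$ generates $\pi$, only $A_\pi$ is sent to the maximum.

In the other direction put $\Psi(x)=\{a\in A_\pi\mid\phi_e(a)\in x_e\text{ for all }e\}$. To see that this lies in $\cP_n$, let $Z$ be the set of $e$ with $x_e\in X$. The off-diagonal entries of an element of $U_\pi$ can be chosen freely, so there is a $u\in U_\pi$ with $x_e=\phi_e(u)D_2\phi_e(u)^{-1}$ for all $e\in Z$. Then $\Psi(x)=uA_{\pi\setminus Z}u^{-1}$, and $\pi\setminus Z$ is a partial order because $Z\subset\cov(\pi)$.

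The map $\Psi$ preserves order, $\Phi\Psi(x)=x$, and $A\subset\Psi\Phi(A)$. Hence $\Phi$ remains a homotopy equivalence after removing the maximum from both sides. What remains of the target is the opposite of the face poset of the join of $\kappa(\pi)$ copies of $X$. Its reduced homology is $I_\pi$, in degree $\kappa(\pi)-1$, and $\cP_{\leq A_\pi}$ is contractible.
\end{proof}

\begin{corollary}\label{cor:criterion}
Let $\cY\subset\cP_n$ be invariant and downward closed. Suppose that each admissible $\pi$ with $A_\pi\notin\cY$ is a partial order and satisfies $H_{d-\kappa(\pi)}(B_\pi;I_\pi)=0$ for all $d<a$. Then $H_d^{G_n}(\cP_n,\cY)=0$ for all $d<a$.
\end{corollary}

\begin{proof}
Filter $C_*(\cP_n,\cY)$ by the dimension of the top element. The associated graded is $\bigoplus_{A\notin\cY}C_*(\cP_{\leq A},\cP_{<A})$. Each orbit contains some $A_\pi$, whose stabiliser has $B_\pi$ as a normal subgroup. Apply Shapiro's lemma and Lemmas~\ref{lem:normal} and~\ref{lem:join}.
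\end{proof}

\section{Finite fields other than $\bF_2$}

In this section $q\neq2$.

\subsection{Torus weights}

\begin{lemma}[Quillen]\label{lem:digits}
A non-empty sum of powers of $p$ which is divisible by $q-1$ has at least $c$ terms.
\end{lemma}

\begin{proof}
Take a shortest such sum, and reduce its exponents modulo $r$. No power occurs $p$ times, as these terms could be merged. The sum therefore lies between $1$ and $q-1$. So it is the base $p$ expansion of $q-1$, which has $r(p-1)$ terms.
\end{proof}

\begin{proposition}\label{prop:Kq}
For $j\geq2$ we have $H_d(K_j)=0$ for $d<j+c-2$.
\end{proposition}

\begin{proof}
Let $\pi$ be a partial order on $[j]$ without isolated points, and suppose that $H_{d-\kappa(\pi)}(B_\pi;I_\pi)\neq0$. By Corollary~\ref{cor:criterion} it suffices to show that $d\geq j+c-2$.

For each strict relation $e=(i,k)$ of $\pi$ let $L_e=1+\bF_qE_{ik}$, a copy of $\bF_q$ on which $T$ acts by $t_i/t_k$. List the strict relations outside $\cov(\pi)$ in order of decreasing size of the interval between $i$ and $k$, and let $J_s$ be the span of the first $s$ corresponding matrix units. Then $JJ_s+J_sJ\subset J_{s-1}$. So the subgroups $1+J_s$ exhibit $U_\pi$, $T$-equivariantly, as an iterated central extension of $\prod_{e\in\cov(\pi)}L_e$ by the remaining $L_e$, and they act trivially on $I_\pi$. For $e\in\cov(\pi)$ the sequence $0\to I_e\to\bF_p[X]\to\bF_p\to0$ gives $H_{*-1}(L_e;I_e)\cong\widetilde H_*(L_e)$. By the K\"unneth theorem and the Hochschild--Serre spectral sequences of these extensions, the graded $T$-module $H_{*-\kappa(\pi)}(U_\pi;I_\pi)$ is a subquotient of
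\begin{equation}\label{eq:roots}
\bigotimes_{e\in\cov(\pi)}\widetilde H_*(L_e)\otimes\bigotimes_{e\notin\cov(\pi)}H_*(L_e).
\end{equation}
As $T$ has order prime to $p$, the trivial character must occur in degree $d$ of \eqref{eq:roots}.

Extend scalars to $\overline{\bF}_p$. The characters of $T$ in $H_1(L_e)$ are the $(t_i/t_k)^{p^b}$ with $0\leq b<r$. The cohomology ring of the elementary abelian group $L_e$ is generated by classes of degree one and their Bocksteins. So for $a>0$, each character in $H_a(L_e)$ is a product of at least one and at most $a$ characters of the form $(t_i/t_k)^{p^b}$. Record each such factor as an arrow $i\to k$ with label $p^b$.

A trivial character in degree $d$ of \eqref{eq:roots} thus gives a directed graph on $[j]$ with at most $d$ arrows, possibly repeated. Every arrow is a strict relation of $\pi$, and every element of $\cov(\pi)$ occurs. At each vertex the sum of the outgoing labels is congruent modulo $q-1$ to the sum of the incoming labels.

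No vertex has valence $0$, because $\pi$ has no isolated points. No vertex has valence $1$, because $q-1>1$ does not divide a power of $p$. Choose a minimal and a maximal element of $\pi$, which are distinct as neither is isolated. The first has only outgoing arrows and the second only incoming ones, so both have valence at least $c$ by Lemma~\ref{lem:digits}. Summing valences gives $2d\geq 2c+2(j-2)$.
\end{proof}

\subsection{The proof of Theorem~\ref{thm:A}}
The plan is to replace the monomial groups in Lemma~\ref{lem:free} by general linear groups, whose homology is known in low degrees by induction.

By Lemma~\ref{lem:normalform}, a morphism $g\colon\pi\to\rho$ of $\sC_n$ is uniquely of the form $um$ with $u\in U_\rho$ and $m\in N_n$. Then $mA_\pi m^{-1}\subset A_\rho$, and so $mU_\pi m^{-1}\subset U_\rho$. It follows that $g\mapsto m$ is a functor $\sC_n\to N_n$. These functors respect block sum, so they give a retraction of algebras $\gP\to\gS$. Let $\widetilde\gP$ be its kernel, so that $\gP=\gS\oplus\widetilde\gP$ as right $\gS$-modules. Since $U_n\to\sC_n\to N_n$ is trivial, in positive degrees $\iota_n$ takes values in the summand $H_{n,d}(\widetilde\gP)$.

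Form the derived tensor product
\[\gM\coloneqq\widetilde\gP\otimes^{\mathbb L}_{\gS}\gR,\]
modelled by the two-sided bar construction. The restriction of $f$ factors as
\[\widetilde\gP\lra\gM\lra\gR,\qquad x\longmapsto x\otimes1,\quad x\otimes y\longmapsto f(x)y,\]
and the first map commutes with right multiplication by $\sigma$ on homology. We have $\gM/\sigma=\widetilde\gP\otimes^{\mathbb L}_\gS(\gR/\sigma)$ and $\widetilde\gP\cong\gP/F_0\gP$. So by Lemma~\ref{lem:free} the complex $\gM/\sigma$ has a filtration, finite in each rank, with quotients quasi-isomorphic to
\begin{equation}\label{eq:pieces}
K_j\otimes(\gR/\sigma),\qquad j\geq2.
\end{equation}

\begin{proposition}\label{prop:vanishing}
$\widetilde H_d(G_n)=0$ for all $n\geq0$ and $d<n+c-2$.
\end{proposition}

\begin{proof}
We use induction on $d$, the case $d\leq0$ being trivial. Let $0<d<n+c-2$. As $c\geq2$, the inductive hypothesis and the exact sequence of a pair give
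\begin{equation}\label{eq:hyp}
H_{m,b}(\gR/\sigma)=0\quad\text{whenever }b<d\text{ and }b<m.
\end{equation}

We claim that $H_{m,d+1}(\gM/\sigma)=0$ for all $m>n$. If not, then by \eqref{eq:pieces} some $H_a(K_j)\otimes H_{m-j,b}(\gR/\sigma)$ with $a+b=d+1$ and $j\geq2$ is non-zero. Proposition~\ref{prop:Kq} gives $a\geq j+c-2\geq2$. Hence $b<d$, and \eqref{eq:hyp} gives $b\geq m-j$. Adding these, $d+1\geq m+c-2\geq n+c-1$, a contradiction.

By \eqref{eq:les}, every power of $\sigma$ is therefore injective on $H_{n,d}(\gM)$. By Proposition~\ref{prop:torsion} the map $H_d(U_n)\to H_{n,d}(\widetilde\gP)\to H_{n,d}(\gM)$ is then zero. The surjection \eqref{eq:sylow} factors through this map, so $H_d(G_n)=0$.
\end{proof}

This is Corollary~\ref{cor:C} for $q\neq2$. It also proves Theorem~\ref{thm:A}, since for $d<n+c-2$ both outer terms vanish in the exact sequence
\[\widetilde H_d(G_n)\lra H_d(G_n,G_{n-1})\lra\widetilde H_{d-1}(G_{n-1}).\]

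\subsection{Sharpness}
For $q=n=p$ the first degree not covered by Proposition~\ref{prop:vanishing} is $2p-3$, and Sprehn has shown that $H_{2p-3}(\GL_p(\bF_p))\neq0$ \cite{Sprehn}; compare \cite[\S 5.3]{GKRW}. The count of edges in Proposition~\ref{prop:Kq} is an equality here, for the graph consisting of the arrow $1\to p$ and the paths $1\to i\to p$ for $1<i<p$, with all labels equal to $1$.

\section{The field $\bF_2$}

In this section $q=2$, so that $N_n=\fS_n$.

\subsection{Computations in rank two}
The poset $\cP_2$ now has a maximum, the full matrix algebra, so $H_*(\sC_2)\cong H_*(G_2)$. The inclusion of $\fS_2$ into $G_2\cong\fS_3$ is a mod $2$ homology isomorphism. Thus both maps
\begin{equation}\label{eq:ranktwo}
H_*(\fS_2)\lra H_*(\sC_2)\lra H_*(G_2)
\end{equation}
are isomorphisms. We draw two consequences from this.

\begin{proposition}\label{prop:K2}
$H_d(K_j)=0$ for $3d<2j$.
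\end{proposition}

\begin{proof}
Let $\cP_n^{\dec}\subset\cP_n$ consist of the algebras with more than one block. We first show that
\begin{equation}\label{eq:connected}
H_d^{G_n}(\cP_n,\cP_n^{\dec})=0\quad\text{for }n\geq2\text{ and }3d<2n.
\end{equation}
For $n=2$ we have $\cP_2^\dec=G_2/\fS_2$, so these groups vanish in all degrees by \eqref{eq:ranktwo}. For $n\geq3$, an admissible preorder with one component is a partial order with connected Hasse diagram. It has $\kappa(\pi)\geq n-1\geq 2n/3$, so Corollary~\ref{cor:criterion} applies.

Now filter $C_*(\cP_j,F_{j-1}\cP_j)$ by the number of blocks of the top element. The associated graded has one summand for each unordered decomposition $\bF_2^j=V_1\oplus\dots\oplus V_m$ with all $\dim V_i\geq2$. By \eqref{eq:product} this summand is the chain complex of the product of pairs $\prod_i(\cP(V_i),\cP^\dec(V_i))$. By \eqref{eq:connected} and the K\"unneth theorem, its $\prod_i\GL(V_i)$-equivariant homology vanishes for $3d<2j$. That group is normal in the stabiliser of the decomposition, so Lemma~\ref{lem:normal} and Shapiro's lemma finish the proof.
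\end{proof}

Let $h\in C_1(\fS_2)$ be the cycle given by the transposition. We also write $h$ for its homology class, which is $Q^1\sigma$.

\begin{lemma}\label{lem:cube}
In $H_{*,*}(\gP)$ we have $h^3=\sigma^2\cdot Q^2h$.
\end{lemma}

\begin{proof}
By \eqref{eq:sylow} and \eqref{eq:ranktwo} the class $h$ is in the image of $\iota_2$, so $\sigma h=0$ by Proposition~\ref{prop:torsion}. By \eqref{eq:cartan},
\[0=Q^2(\sigma h)=Q^0\sigma\cdot Q^2h+Q^1\sigma\cdot Q^1h=\sigma^2\cdot Q^2h+h^3.\qedhere\]
\end{proof}

\subsection{The proof of Theorem~\ref{thm:B}}
We first prove the theorem with $\sC_n$ in place of $G_n$.

\begin{proposition}\label{prop:Pstab}
$H_{n,d}(\gP/\sigma)=0$ for $3d\leq 2n-3$.
\end{proposition}

\begin{proof}
If $M$ is an $\gS$-bimodule then $M/\sigma$ is a left $\gS$-module. Let $Y(M)$ be the mapping cone of left multiplication by $h$ on $M/\sigma$. This is an exact functor of $M$.

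Take $M=F_j\gP/F_{j-1}\gP$, whose homology is $H_*(K_j)\otimes H_{*,*}(\gS)$ by Lemma~\ref{lem:free}. Left and right multiplication by $h$ agree on this homology, because the symmetry of block sum is a natural isomorphism preserving the filtration. By Theorem~\ref{thm:nakaoka}, $\sigma$ and $h$ are two of the polynomial generators of $H_{*,*}(\gS)$, so
\[H_{*,*}(Y(M))\cong H_*(K_j)\otimes H_{*,*}(\gS)/(\sigma,h).\]
All the other polynomial generators lie in bidegrees $(n,d)$ with $3d\geq2n$, and so does $H_*(K_j)$ by Proposition~\ref{prop:K2}. Running up the filtration, $H_{n,d}(Y(\gP))=0$ for $3d<2n$. Hence
\[h\cdot-\colon H_{n-2,d-1}(\gP/\sigma)\lra H_{n,d}(\gP/\sigma)\]
is surjective whenever $3d-2n<0$. Passing from the target to the source increases $3d-2n$ by $1$. So if $3d-2n\leq-3$, then every class in $H_{n,d}(\gP/\sigma)$ is a multiple of $h^3$.

On the other hand, the left $H_{*,*}(\gP)$-module $H_{*,*}(\gP/\sigma)$ is an extension of the kernel of $\sigma$ on the commutative ring $H_{*,*}(\gP)$ by its cokernel. It is therefore annihilated by $\sigma^2$, and so by $h^3$ by Lemma~\ref{lem:cube}.
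\end{proof}

Suppose that $d>0$ and $3d\leq2n-4$. For all $m>n$ we have $3(d+1)\leq2m-3$, so $H_{m,d+1}(\gP/\sigma)=0$. By \eqref{eq:les} every power of $\sigma$ is injective on $H_{n,d}(\gP)$. Then $\iota_n$ is zero in degree $d$ by Proposition~\ref{prop:torsion}, and $H_d(G_n)=0$ by \eqref{eq:sylow}. This is Corollary~\ref{cor:C} for $q=2$.

Finally suppose that $3d<2(n-1)$, that is, $3d\leq2n-3$. The map $\sigma\colon H_{n-1,d}(\gP)\to H_{n,d}(\gP)$ is surjective by Proposition~\ref{prop:Pstab}, and $f_*$ is surjective by \eqref{eq:sylow}. Hence $H_d(G_{n-1})\to H_d(G_n)$ is surjective. Moreover $3(d-1)\leq2(n-1)-4$, so $\widetilde H_{d-1}(G_{n-1})=0$ by the previous paragraph. The exact sequence of the pair gives $H_d(G_n,G_{n-1})=0$, which proves Theorem~\ref{thm:B}.

\subsection{Sharpness}
Wang \cite{Wang} has shown that $H_d(G_n,G_{n-1})\neq0$ for $(n,d)=(12i+4,8i+2)$ and all $i\geq0$. These bidegrees lie on the line $3d=2(n-1)$, so the boundary of the range in Theorem~\ref{thm:B} is attained infinitely often.

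\end{document}
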